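\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amscd,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Def}{{\sf Def}}
\newcommand{\MC}{{\sf MC}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Bogomolov-Tian-Todorov theorem by an elementary induction]{An elementary proof of the Bogomolov-Tian-Todorov theorem for cyclic $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Tu: for a finite-dimensional unital cyclic $A_\infty$-algebra whose Hodge-to-de-Rham spectral sequence degenerates, the deformation functors of Hochschild cochains and of cyclic cochains are smooth, and so is the map between them. The proof rests on a commutator computation in a free algebra and an induction on the order of a one-parameter deformation. It uses no operads, no formality theorem and no Gauss-Manin connection.
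\end{abstract}

\maketitle

\section{The Bogomolov-Tian-Todorov theorem for cyclic $A_\infty$-algebras}

Deformations of a compact Calabi-Yau manifold are unobstructed~\cite{Bog,Tia,Tod}. The classical proof works with divergence-free poly-vector fields, whose bracket is the divergence of their product:
\begin{equation}\label{eq:tt}
[\alpha,\beta]=\pm\Delta(\alpha\wedge\beta)\qquad\text{if }\ \Delta\alpha=\Delta\beta=0.
\end{equation}
Hodge theory then allows one to solve the Maurer-Cartan equation order by order.

A non-commutative version was announced by Katzarkov-Kontsevich-Pantev~\cite{KKP}, and Tu~\cite{Tu} proved it for cyclic $A_\infty$-algebras. He builds a homotopy BV structure on Hochschild cochains from the formality of the framed little disks operad and Tamarkin's work on Deligne's conjecture. He then rectifies this structure and applies the smoothness theorem for differential BV algebras~\cite{KKP,Ter}. This note shows that the higher homotopies are not needed. It suffices to know the analogue of~\eqref{eq:tt} on cohomology, provided that one applies it to the deformed algebras as well.

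Here are our conventions. The ground field $\K$ has characteristic zero. Everything is $\Z/2\Z$-graded, and the Koszul sign rule is in force. Let $(A,m)$ be a finite-dimensional unital $A_\infty$-algebra, and write $|a|'$ for the degree of $a$ in the suspension $sA$. Fix a homogeneous non-degenerate symmetric pairing on $A$. On $sA$ its symmetry reads $\langle a,b\rangle=-(-1)^{|a|'|b|'}\langle b,a\rangle$. Let
\[\fh:=\prod_{k\geq 0}{\sf Hom}\big((sA)^{\otimes k},sA\big)\]
be the differential graded Lie algebra (DGLA) of Hochschild cochains, with the Gerstenhaber bracket and the differential $\delta=[m,-]$. A cochain $\theta$ is \emph{cyclic} if for all $k$
\begin{equation}\label{eq:cyclic}
\langle\theta_k(a_0,\ldots,a_{k-1}),a_k\rangle=(-1)^{|a_0|'(|a_1|'+\cdots+|a_k|')}\langle\theta_k(a_1,\ldots,a_k),a_0\rangle .
\end{equation}
The algebra $A$ is \emph{cyclic} if $m$ is. The cyclic cochains then form a sub-DGLA $\fg:=sC^\lambda(A)$ of $\fh$.

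The statement in~\cite{Tu} uses the modified Hochschild complexes $C^{mod}_*(A)$ and $C^{-*}_{mod}(A)$ of Kontsevich-Soibelman~\cite{KS}. To form them, adjoin a new unit $e$ to $A$, take the reduced Hochschild chains or cochains of $A\oplus\K e$, and divide by the copy of $\K e$ in length zero. The DGLA $\fl:=sC^{-*}_{mod}(A)$ contains $\fh$ as the $A$-valued cochains, so that
\[\fg\subset\fh\subset\fl .\]
The \emph{Hodge-to-de-Rham degeneration property} means that the spectral sequence of the $u$-adic filtration on $\big(C_*^{mod}(A)[[u]],\,b+uB\big)$ degenerates at its first page.

By an \emph{Artin ring} $(R,\fn)$ we mean a finite-dimensional graded-commutative local $\K$-algebra with residue field $\K$. Odd elements are allowed, so extended deformations are covered along with ordinary ones. For a DGLA $L$, the set $\MC_L(R)$ consists of the odd $x\in\fn\otimes L$ with $\delta x+\frac12[x,x]=0$, and $\Def_L(R)$ is its quotient by gauge equivalence.

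\begin{thm}[Tu~\cite{Tu}]\label{thm:main}
Suppose that the $\Z/2\Z$-graded, finite-dimensional, unital cyclic $A_\infty$-algebra $A$ has the Hodge-to-de-Rham degeneration property. Then:
\begin{itemize}
\item[(A.)] $\Def_{sC^{-*}_{mod}(A)}$ is a smooth functor.
\item[(B.)] $\Def_{sC^\lambda(A)}$ is a smooth functor.
\item[(C.)] The map $f:\Def_{sC^\lambda(A)}\to\Def_{sC^{-*}_{mod}(A)}$ induced by the inclusion is smooth. Hence it is surjective: each deformation of $A$ is equivalent to a cyclic one.
\end{itemize}
\end{thm}

\begin{rmk}
In~\cite{Tu} the algebra is also assumed to be smooth, which we shall not need. For smooth $\Z$-graded $A$, the degeneration property is a theorem of Kaledin~\cite{Kal}.
\end{rmk}

\begin{rmk}
Iwanari has two proofs of the $\Z$-graded case of (A.). One uses period mappings and the formality of the Kontsevich-Soibelman operad~\cite{Iwa1}, and the other uses factorization homology~\cite{Iwa2}. For Calabi-Yau algebras in Ginzburg's sense, de Thanhoffer de V\"olcsey and Van den Bergh~\cite{TV} show that obstructions vanish in periodic cyclic homology, a result close to (B.).
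\end{rmk}

\begin{rmk}
Most ingredients below are known. Lemma~\ref{lem:input} is standard cyclic homology, and Lemma~\ref{lem:ham} belongs to Kontsevich's non-commutative symplectic geometry~\cite{Kon}. Proposition~\ref{prop:bracket} reflects the fact that the bracket on cyclic cohomology is Connes' operator applied to the cup product. That formula goes back to Chas-Sullivan~\cite{CS}, with algebraic versions due to Menichi~\cite{Men} and Ward~\cite{War}; we give a direct proof of what we need. Differentiating in the deformation parameter is the idea of the $T^1$-lifting method of Ran and Kawamata~\cite{Ran,Kaw}. The last steps use Kuranishi's map and the usual smoothness criterion, as in~\cite{Man}. The step that we believe to be new is the induction in Lemma~\ref{lem:induction}: degeneration at one order kills the bracket, and this in turn gives degeneration at the next order.
\end{rmk}

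\section{The Lie bracket on the cohomology of $C^\lambda(A)$}

Put $W=(sA)^\vee$, and let $F=\prod_{n\geq0}W^{\otimes n}$ be the completed free algebra on $W$, with product $\mu$. A Hochschild cochain is the same as a coderivation of the tensor coalgebra on $sA$. Taking negative transposes, we identify $\fh$ with the Lie algebra of continuous derivations of $F$. A cochain of arity $p$ maps $W$ to $W^{\otimes p}$, and $m$ becomes an odd derivation with $m^2=0$.

Let $\tau$ be the signed cyclic rotation of tensors, which moves the last letter to the front. The pairing is an element $\omega\in W^{\otimes2}\subset F$ with $\tau\omega=-\omega$. Thus $\omega=\frac12(1-\tau)\omega$ is a sum of commutators. For linear operators $X,Y$ on $F$, set
\[\omega(X,Y):=\mu(X\otimes Y)\,\omega\in F.\]
If $\theta\in\fh$ has arity $p$, then up to an overall sign $\omega(\theta,1)$ is the multilinear form $\langle\theta(a_0,\ldots,a_{p-1}),a_p\rangle$. By non-degeneracy, $\theta\mapsto\omega(\theta,1)$ is a bijection from the cochains of arity $p$ onto $W^{\otimes(p+1)}$. Condition~\eqref{eq:cyclic} says that $\omega(\theta,1)$ is $\tau$-invariant. Since $\theta\omega=\omega(\theta,1)+\omega(1,\theta)=(1-\tau)\,\omega(\theta,1)$, we obtain
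\[\fg=\{\theta\in\fh\mid\theta\omega=0\}.\]

The unit and the degeneration property enter only through the next lemma.

\begin{lem}\label{lem:input}
\
\begin{itemize}
\item[(i)] The complex $(F/\K,m)$ is acyclic, and $\fh\hookrightarrow\fl$ is a quasi-isomorphism.
\item[(ii)] The map $H(\fg)\to H(\fh)$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
Let $C=\bigoplus_{n\geq1}(sA)^{\otimes n}$, with its Hochschild differential $b$ and its bar differential $b'$.

(i) Insertion of the unit contracts $(C,b')$, so the dual complex $F/\K$ is acyclic. The quotient $\fl/\fh$ consists of the $\K e$-valued cochains of positive length, and up to a shift it is again $F/\K$.

(ii) Write $M=C^{mod}_*(A)$. A class in the kernel of $H(M,b)\to H\big(u^{-r}M[[u]]/uM[[u]]\big)$ is killed by the differentials $d_1,\ldots,d_r$ of the spectral sequence, so it is zero by degeneration. Taking the union over $r$, we see that $M\to M((u))/uM[[u]]$ is injective on homology. Up to a shift, the target is the direct sum total complex of the cyclic bicomplex
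\[(C,b)\xleftarrow{\,1-\tau\,}(C,b')\xleftarrow{\ N\ }(C,b)\xleftarrow{\,1-\tau\,}\cdots,\]
where $N$ is the sum of all rotations, and $M$ consists of the first two columns. The inclusion of the first column in $M$ is a quasi-isomorphism because $(C,b')$ is acyclic.

The projection of the total complex onto Connes' complex $C/(1-\tau)C$ is also a quasi-isomorphism. This is the classical comparison~\cite[Theorem 2.1.5]{Lod}, whose proof applies here: the filtration by word length is exhaustive and bounded below, and in each length the augmented row has a contraction by elements of $\mathbb{Q}[\tau]$, which commute with $m_1$.

Hence $(C,b)\to C/(1-\tau)C$ is injective on homology, and its dual is surjective on cohomology. Under the usual identification $\theta\mapsto\omega(\theta,1)$ of $\fh$ with a shift of $(C,b)^\vee$, this dual is the inclusion $\fg\subset\fh$.
\end{proof}

Now let $(R,\fn)$ be an Artin ring, and let a subscript $R$ denote extension of scalars. Then $\fh_R$ consists of the continuous $R$-linear derivations of $F_R$, and $\fg_R$ of those that kill $\omega$. Let
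\[F_R^\natural=\prod_{n\geq1}R\otimes\big(W^{\otimes n}/(1-\tau)W^{\otimes n}\big)\]
be the space of cyclic words. It is the quotient of $F_R$ by the constants and the closed span of commutators, so derivations act on it. Define the Hamiltonian $\Phi:\fg_R\to F_R^\natural$ arity by arity:
\[\Phi(\theta)=\tfrac1{p+1}\,\omega(\theta,1)\qquad\text{for $\theta$ of arity $p$}.\]
This is a bijection, since invariants map isomorphically onto coinvariants in characteristic zero.

\begin{lem}\label{lem:ham}
For $\alpha,\beta\in\fg_R$ we have $\Phi([\alpha,\beta])=\alpha\,\Phi(\beta)=-\omega(\alpha,\beta)$ in $F_R^\natural$.
\end{lem}

\begin{proof}
We may assume that $\alpha,\beta$ are homogeneous, of arities $p,q$. If $p=q=0$ all three terms vanish, so let $p+q>0$. Put $\epsilon=(-1)^{|\alpha||\beta|}$. From $\tau\omega=-\omega$ we get $\epsilon\,\omega(\beta,\alpha)=-\omega(\alpha,\beta)$ in $F_R^\natural$.

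Apply $\alpha$ to the tensor $\omega(\beta,1)$ of length $q+1$, one letter at a time. The first $q$ terms add up to $\omega(\alpha\beta,1)$, and the last one is $\epsilon\,\omega(\beta,\alpha)$. Since the tensor is $\tau$-invariant, all $q+1$ terms agree in $F_R^\natural$. There we therefore have
\[\alpha\,\omega(\beta,1)=-(q+1)\,\omega(\alpha,\beta),\qquad\omega(\alpha\beta,1)=-q\,\omega(\alpha,\beta).\]
The first equation gives $\alpha\,\Phi(\beta)=-\omega(\alpha,\beta)$. The second, used also with $\alpha$ and $\beta$ exchanged, gives
\[\omega([\alpha,\beta],1)=-q\,\omega(\alpha,\beta)+\epsilon p\,\omega(\beta,\alpha)=-(p+q)\,\omega(\alpha,\beta).\]
As $[\alpha,\beta]$ has arity $p+q-1$, the lemma follows.
\end{proof}

The following proposition takes the place of~\eqref{eq:tt}.

\begin{prop}\label{prop:bracket}
Let $Q\in\fg_R$ be odd, with $Q^2=0$ and $Q\equiv m$ modulo $\fn$. Give $\fg_R$ and $\fh_R$ the differential $[Q,-]$, and suppose that $H(\fg_R)\to H(\fh_R)$ is surjective. Then the bracket of any two cocycles $\alpha,\beta\in\fg_R$ is exact in $\fg_R$.
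\end{prop}

\begin{proof}
We may take $\alpha,\beta$ homogeneous. Let $P$ be the continuous $R$-linear operator on $F_R$ that applies $\alpha$ to one letter and $\beta$ to a later one, with Koszul signs:
\[P(w_1\cdots w_n)=\sum_{i<j}\pm\,w_1\cdots\alpha(w_i)\cdots\beta(w_j)\cdots w_n,\qquad w_1,\ldots,w_n\in W.\]
Then $P\omega=\omega(\alpha,\beta)$, and
\[P\mu=\mu\,(P\otimes1+1\otimes P+\alpha\otimes\beta),\qquad Q\mu=\mu\,(Q\otimes1+1\otimes Q).\]
Since $[Q,\alpha]=[Q,\beta]=0$, the term $\alpha\otimes\beta$ drops out of the commutator:
\[[Q,P]\,\mu=\mu\,\big([Q,P]\otimes1+1\otimes[Q,P]\big).\]
So $[Q,P]$ is a derivation. (Up to sign it is the cup product of $\alpha$ and $\beta$.) It is a cocycle of $\fh_R$ because $Q^2=0$. By hypothesis,
\[[Q,P]=\gamma+[Q,\eta]\qquad\text{with }\gamma\in\fg_R,\ \eta\in\fh_R.\]
Evaluate both sides on $\omega$. As $Q\omega=\gamma\omega=0$, we find $Q(P\omega-\eta\omega)=0$.

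The complex $(F_R/R,Q)$ is acyclic, by Lemma~\ref{lem:input}(i) and the finite filtration by powers of $\fn$. Hence $P\omega-\eta\omega=Qv$ modulo constants, for some $v\in F_R$. Now pass to $F_R^\natural$. There $\eta\omega=0$, since $\omega$ is a sum of commutators, and $v=\Phi(\zeta)$ for some $\zeta\in\fg_R$. Applying Lemma~\ref{lem:ham} twice gives
\[\Phi([\alpha,\beta])=-P\omega=-Q\,\Phi(\zeta)=-\Phi([Q,\zeta]).\]
Therefore $[\alpha,\beta]=-[Q,\zeta]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first show that obstructions vanish along one-parameter families. Let $t$ be an even variable, and let a dot denote $d/dt$.

\begin{lem}\label{lem:induction}
Let $R$ be an Artin ring, and let $Q=m+tx_1+\cdots+t^{n-1}x_{n-1}$ with odd $x_i\in\fg_R$. If $Q^2\equiv0$ modulo $t^n$, then the coefficient of $t^n$ in $Q^2=\frac12[Q,Q]$ lies in $\delta(\fg_R)$.
\end{lem}

\begin{proof}
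Call this coefficient $c$. Differentiating $Q^2\equiv t^nc\pmod{t^{n+1}}$ gives
\begin{equation}\label{eq:derivative}
[Q,\dot Q]\equiv n\,t^{n-1}c\pmod{t^n}.
\end{equation}
For $1\leq k\leq n$, consider the DGLAs $\fg_k=\fg_R[t]/(t^k)$ and $\fh_k=\fh_R[t]/(t^k)$ with differential $[Q,-]$. In particular $\fg_1=(\fg_R,\delta)$. We prove by induction on $k$ that
\begin{itemize}
\item[$(a_k)$] the map $t^{k-1}:H(\fg_1)\to H(\fg_k)$ is injective;
\item[$(b_k)$] the map $H(\fg_k)\to H(\fh_k)$ is surjective.
\end{itemize}
This suffices. Indeed, $t^{n-1}c$ is exact in $\fg_n$ by~\eqref{eq:derivative}, so $c$ is $\delta$-closed, and then it is $\delta$-exact by $(a_n)$.

Statement $(a_1)$ is trivial, and $(b_1)$ is Lemma~\ref{lem:input}(ii) tensored with $R$. Assume $(a_k)$ and $(b_k)$ for some $k<n$. We claim that the connecting map of
\[0\longrightarrow\fg_1\xrightarrow{\ t^k\ }\fg_{k+1}\longrightarrow\fg_k\longrightarrow0\]
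is zero. Let $\alpha\in\fg_R[t]$ represent a cocycle of $\fg_k$. Its image is the class of the element $\beta\in\fg_R$ defined by $[Q,\alpha]\equiv t^k\beta\pmod{t^{k+1}}$. Differentiating, we get
\[[\dot Q,\alpha]+[Q,\dot\alpha]=k\,t^{k-1}\beta\qquad\text{in }\fg_k.\]
Since $k<n$, equation~\eqref{eq:derivative} shows that $\dot Q$ is a cocycle of $\fg_k$. By $(b_k)$, Proposition~\ref{prop:bracket} applies over the Artin ring $R[t]/(t^k)$, so $[\dot Q,\alpha]$ is exact in $\fg_k$. Then $t^{k-1}\beta$ is exact too, and $\beta$ is exact by $(a_k)$. This proves the claim, and with it $(a_{k+1})$.

The claim also gives a commutative diagram with exact rows:
\[\begin{CD}
H(\fg_1)@>>>H(\fg_{k+1})@>>>H(\fg_k)@>>>0\\
@VVV @VVV @VVV @.\\
H(\fh_1)@>>>H(\fh_{k+1})@>>>H(\fh_k)
\end{CD}\]
The outer vertical maps are surjective by $(b_1)$ and $(b_k)$. Hence so is the middle one, which is $(b_{k+1})$.
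\end{proof}

\begin{proof}[Proof of {\rm(B.)}]
Let $Z\subset\fg$ be the space of cocycles, and choose an odd linear map $G:\fg\to\fg$ with $\delta G\delta=\delta$. We show that Kuranishi's map
\[\kappa:\MC_\fg(R)\longrightarrow(\fn\otimes Z)^{\rm odd},\qquad\kappa(x)=x+\tfrac12G[x,x]=x-G\delta x,\]
is bijective. Its values are cocycles by the choice of $G$. If $\kappa(x)=\kappa(y)$, then $x-y=-\frac12G[x-y,x+y]$, so $x=y$ because $\fn$ is nilpotent.

Given $z\in(\fn\otimes Z)^{\rm odd}$, put $x_1=z$ and, for $n\geq2$,
\[c_n=\tfrac12\sum_{i=1}^{n-1}[x_i,x_{n-i}],\qquad x_n=-Gc_n.\]
We check inductively that $\delta x_n+c_n=0$. The earlier equations, together with $\delta z=0$, say that $(m+\sum_{i<n}t^ix_i)^2$ vanishes modulo $t^n$. The coefficient of $t^n$ in this square is $c_n$, which is therefore exact by Lemma~\ref{lem:induction}. Hence $\delta x_n=-\delta Gc_n=-c_n$. Since $x_n\in\fn^n\otimes\fg$, the sum $x=\sum_nx_n$ is finite. It satisfies the Maurer-Cartan equation, and $\kappa(x)=z$.

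The bijection $\kappa$ is natural in $R$, and $R\mapsto(\fn\otimes Z)^{\rm odd}$ preserves surjections. So $\MC_\fg$ is smooth, and so is its quotient $\Def_\fg$.
\end{proof}

\begin{proof}[Proof of {\rm(C.)} and {\rm(A.)}]
We must show that
\begin{equation}\label{eq:smooth}
\Def_\fg(R)\longrightarrow\Def_\fg(R/I)\times_{\Def_\fl(R/I)}\Def_\fl(R)
\end{equation}
is surjective for every graded ideal $I\subset\fn$. By induction we may assume $\fn I=0$. Take $\bar x\in\MC_\fg(R/I)$ and $y\in\MC_\fl(R)$ whose images in $\Def_\fl(R/I)$ agree. Gauge transformations lift from $R/I$ to $R$, so we may assume that $y$ reduces to $\bar x$. As $\MC_\fg$ is smooth, $\bar x$ lifts to some $x\in\MC_\fg(R)$. Then $y-x$ is an odd cocycle of $I\otimes\fl$. By Lemma~\ref{lem:input} the map $H(\fg)\to H(\fl)$ is surjective, so
\[y-x=z+\delta\eta\qquad\text{with }z\in(I\otimes Z)^{\rm odd},\ \eta\in(I\otimes\fl)^{\rm even}.\]
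Now $x+z\in\MC_\fg(R)$ lifts $\bar x$, and the gauge transformation $e^\eta$ takes $y$ to $y-\delta\eta=x+z$. Thus $f$ is smooth. The case $I=\fn$ of~\eqref{eq:smooth} shows that $f$ is surjective over every Artin ring. This proves (C.).

Finally, any element of $\Def_\fl(R/I)$ comes from $\Def_\fg(R/I)$ by (C.), and therefore lifts to $R$ by (B.). This proves (A.).
\end{proof}

\begin{rmk}
The proof in~\cite{Tu} also shows that $\fg$ and $\fl$ are homotopy abelian, and so does the one above. Each $x_n$ is a homogeneous polynomial of degree $n$ in $z$, defined over $\K$. The equations $\delta x_n+c_n=0$ hold over all graded Artin rings. They say that the polarizations of the $x_n$ form an $L_\infty$-morphism from $Z$, with zero differential and bracket, to $\fg$, whose linear part is the inclusion. Restricting it to a graded subspace of $Z$ that maps isomorphically onto $H(\fg)$, or onto $H(\fl)$, gives the required quasi-isomorphisms.
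\end{rmk}

\end{document}
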